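\documentclass[12pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\wt}{\widetilde}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dG}{\mathrm d\Gamma}

\title{A short proof of the Bogoliubov norm approximation\\ for the Hartree dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mitrouskas, Petrat and Pickl proved that the mean field dynamics of $N$ bosons stays
within distance $O(N^{-1/2})$, in norm, of a particle number conserving Bogoliubov
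dynamics, for all interactions with $v^2\le C(1-\Delta)$ and for time-dependent external
fields. We give a short, self-contained proof of this theorem. We apply the resolvent of
the energy per particle to the exact wave function and observe that the resulting vector
solves both equations up to $O(N^{-1/2})$. The only quantity that has to be propagated is
one moment of the number of excitations under the exact dynamics. Neither the kinetic
energy of the excitations nor their parity is propagated, and no a priori estimate for the
Bogoliubov dynamics is needed. The accompanying results on reduced density matrices and on
the Bogoliubov dynamics in Fock space follow with the same rates as in the original work.
\end{abstract}

\section{Introduction}

We consider $N\ge3$ bosons with wave function $\Psi_t\in L^2_s(\R^{3N})$, where the index
$s$ indicates permutation symmetry. They evolve according to
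\begin{align}\label{eq:H}
i\partial_t\Psi_t=H^t\Psi_t,\qquad
H^t=\sum_{i=1}^N\big(-\Delta_i+W^t(x_i)\big)+\frac1{N-1}\sum_{i<j}v(x_i-x_j).
\end{align}
Here $W^t$ is an external field, and the pair potential $v$ may be singular, the main
example being $v(x)=\pm|x|^{-1}$. If almost all particles start in the same normalized
state $\varphi_0$, then at time $t$ almost all of them are found in the solution of the
Hartree equation
\begin{align}\label{eq:Hartree}
i\partial_t\varphi_t=h^t\varphi_t,\qquad h^t=-\Delta+W^t+\bar v^t-\mu_t,
\end{align}
where $\bar v^t=v*|\varphi_t|^2$ and $\mu_t=\frac12\langle\varphi_t,\bar v^t\varphi_t\rangle$.
In terms of reduced density matrices this was proved in
\cite{Spohn,EY,RS,Pickl,KP,CLS}, among many other works; see \cite{Nap} for a review.

To approximate $\Psi_t$ in norm, one also has to describe the particles outside the
condensate, the excitations. This is the task of Bogoliubov theory. For coherent states in
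Fock space it was justified in \cite{Hepp,GV,GMM}, and for $N$-particle states by Lewin,
Nam and Schlein \cite{LNS}. The latter authors prove convergence without a rate and
indicate in their Remark~3 that the rate $N^{-1/2}$ can be reached by controlling higher
moments of the number of excitations. Mitrouskas, Petrat and Pickl \cite{MPP} introduced a
Bogoliubov Hamiltonian $\wt H^t$ that acts on $L^2_s(\R^{3N})$ itself. Their main theorem
states that the corresponding evolution $\wt\Psi_t$ obeys
\begin{align}\label{eq:goal}
\|\Psi_t-\wt\Psi_t\|\le\frac{C_T}{\sqrt N},\qquad 0\le t\le T.
\end{align}
Later refinements, such as the higher order expansions in \cite{BPaPS,BPePS} and the error
bound with linear growth in time in \cite{BBM}, concern bounded potentials.

For bounded $v$, the estimate \eqref{eq:goal} follows quickly from moment bounds. For
singular $v$, the obstacle is the interaction of two excitations with each other, which is
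controlled by their kinetic energy $\cK$. The proofs known to us therefore show that $\cK$
remains small along the evolution. In \cite{LNS,NN} this is done by energy estimates for
the time-dependent generators of the excitation dynamics. In \cite{MPP} it is done by
comparing the many-body energy with the Hartree energy up to terms of order one. That
comparison requires a parity argument at every time and involves the unknown difference
$\Psi_t-\wt\Psi_t$.

The point of this note is that this step can be omitted. The interaction among the
excitations has size $N^{-1}\cK^{1/2}$, so that we can afford $\cK$ to be as large as $N$.
A bound of that size is enforced by passing to
\begin{align}\label{eq:Phi-intro}
\Phi_t=\Big(1+\frac{H^t-Ne_t}{\kappa N}\Big)^{-1}\Psi_t,
\end{align}
where $e_t$ is the Hartree energy and $\kappa$ is a large constant. The resolvent commutes
with $H^t$, and so inserting it costs nothing apart from its explicit time dependence and
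an error in the initial datum. Both are of order $N^{-1/2}$, the size of the fluctuations
of an average over $N$ almost independent particles. Thus $\Phi_t$ approximately solves
both Schr\"odinger equations, and \eqref{eq:goal} follows from unitarity. We obtain
\begin{enumerate}
\item in Theorem~\ref{thm:main}, the bound \eqref{eq:goal} for a class of initial states
that contains the one of \cite{MPP};
\item in Theorems~\ref{thm:trace} and~\ref{thm:Fock}, as by-products, the two other
theorems of \cite{MPP}.
\end{enumerate}

Several ingredients are taken from earlier work. Counting excitations with projectors is
the method of \cite{Pickl,KP}. Gr\"onwall estimates for moments of their number appear in
\cite{RS,MPP,BPaPS}, and the parity argument by which we translate the hypotheses on the
initial state is from \cite{MPP}. Erd\H os, Schlein and Yau \cite{ESY} regularized initial
data by a function of the energy per particle in order to obtain a priori bounds for the
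BBGKY hierarchy; see also \cite{EY}. Inserting a resolvent to compare two evolutions is
familiar from the proof of the Trotter--Kato theorem \cite[Chapter~IX]{Kato}. What appears
to be new is the observation that such a regularization, when centered at $e_t$, is
accurate to the order $N^{-1/2}$ and respects the moments of the number of excitations, so
that it can replace the kinetic energy estimate. Apart from the well-posedness of the
evolution equations, everything we use is proved below.

\section{Main results}

We work in the setting of \cite{MPP}.

\medskip
\noindent\textbf{Assumptions A.1.}
\begin{enumerate}
\item $W^t$ is real, and $W^t,\partial_tW^t\in L^\infty(\R^3)$, locally uniformly in $t\ge0$.
\item $v$ is real and even, and $v^2\le C(1-\Delta)$.
\end{enumerate}
Throughout, A.1 holds and $\varphi_0\in H^2(\R^3)$ is normalized. As in \cite{MPP}, we take
the following standard facts as given. Equation \eqref{eq:Hartree} has a unique solution
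$\varphi\in C([0,\infty),H^2)\cap C^1([0,\infty),L^2)$, and $\|\varphi_t\|=1$. The operator
$H^t$ is self-adjoint on $H^2_s(\R^{3N})$ and generates a unitary propagator $U_t$, which is
bounded on $H^1_s$ and on $H^2_s$ for fixed $N$, locally uniformly in $t$. The Hartree
energy $e_t=\langle\varphi_t,h^t\varphi_t\rangle$ and the energy of
$\Psi_t=U_t\Psi_0\in H^1_s$ change only through the external field:
\begin{align}\label{eq:energy}
\dot e_t=\langle\varphi_t,\dot W^t\varphi_t\rangle,\qquad
\partial_t\langle\Psi_t,H^t\Psi_t\rangle=N\langle\Psi_t,\dot W^t(x_1)\Psi_t\rangle .
\end{align}

\begin{definition}
Let $p^t=|\varphi_t\rangle\langle\varphi_t|$ and $q^t=1-p^t$. Lower indices $i,j$ name the
particles on which an operator acts. The number and the kinetic energy of the excitations,
and the weight we shall use, are
\begin{align*}
\cN_t=\sum_{i=1}^Nq^t_i,\qquad
\cK_t=\sum_{i=1}^Nq^t_i(1-\Delta_i)q^t_i,\qquad
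m_t=(\cN_t+1)^{3/2}.
\end{align*}
The eigenspace $\{\cN_t=k\}\subset L^2_s(\R^{3N})$, $0\le k\le N$, is called sector $k$,
and $f_t$ is the projector onto the sum of the sectors with odd $k$.
\end{definition}

\noindent
Note that $\cK_t$ commutes with $\cN_t$, that $\cN_t\le\cK_t$, and that $q_i^t$ preserves
$H^1$ and $H^2$.

\begin{definition}
With $v_{ij}=v(x_i-x_j)$, the Bogoliubov Hamiltonian of \cite{MPP} is
\begin{align}\label{eq:Htilde}
\wt H^t=\sum_{i=1}^Nh^t_i+\frac1{N-1}\sum_{i<j}
\Big(p^t_iq^t_jv_{ij}q^t_ip^t_j+p^t_ip^t_jv_{ij}q^t_iq^t_j+\text{h.c.}\Big),
\end{align}
where h.c.\ is the adjoint of the two preceding terms. It is a bounded perturbation of
$-\sum_i\Delta_i$ that depends continuously on $t$. We write $\wt U_t$ for its unitary
propagator and $\wt\Psi_t=\wt U_t\Psi_0$.
\end{definition}

\noindent\textbf{Notation.} We fix $T>0$ and let $t\in[0,T]$. The index $t$ is dropped in
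statements about a single time. Constants may change from line to line and never depend on
$N$. The letter $C$ stands for constants that depend only on those in A.1.2 and in A.2
below, while $D$ and $C_T$ stand for constants of the form
\begin{align*}
D=C\sup_{t\le T}\big(\|\varphi_t\|_{H^2}+\|W^t\|_\infty+\|\dot W^t\|_\infty\big)^C,\qquad
C_T=D\exp\Big(C\int_0^T\|\varphi_s\|_{H^1}\,ds\Big).
\end{align*}
Expectation values in $H^1$ vectors are quadratic forms. Identities containing time
derivatives hold for almost every $t$.

\subsection{Norm convergence}

The proof rests on two lemmas. The first one is the only a priori estimate for a time
evolution that we need. All proofs are given in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:moment}
For all $\psi\in L^2_s(\R^{3N})$ we have $\|m_tU_t\psi\|\le C_T\|m_0\psi\|$.
\end{lemma}

The second one describes the regularization \eqref{eq:Phi-intro}. It involves neither $U_t$
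nor $\wt U_t$.

\begin{lemma}\label{lem:res}
There is a constant $1\le\kappa\le D$, independent of $N$ and of $t\in[0,T]$, such that
$H^t-Ne_t+\kappa N\ge N$ and such that
\begin{align*}
R_t=\kappa N\,(H^t-Ne_t+\kappa N)^{-1}
\end{align*}
satisfies, for all $\psi\in H^2_s(\R^{3N})$,
\begin{align}
\|mR\psi\|+N^{-1/2}\|\cK^{1/2}mR\psi\|&\le D\|m\psi\|,\label{eq:R1}\\
\|(1-R)\psi\|&\le DN^{-1/2}\|(\cK+1)^{1/2}\psi\|,\label{eq:R2}\\
\|\dot R\psi\|&\le DN^{-1/2}\|m\psi\|.\label{eq:R3}
\end{align}
\end{lemma}

Accordingly, the initial state will enter our estimate only through the norm
\begin{align*}
\|\Psi_0\|_*=\|m_0\Psi_0\|+\|\cK_0^{1/2}\Psi_0\| .
\end{align*}
The hypotheses of \cite{MPP} are phrased differently, as follows.

\medskip
\noindent\textbf{Assumptions A.2.} $\Psi_0\in H^1_s(\R^{3N})$ is normalized, and
\begin{enumerate}
\item $|N^{-1}\langle\Psi_0,H^0\Psi_0\rangle-e_0|\le CN^{-1}$,\footnote{The energy
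functionals are printed in \cite{MPP} with $\|W\psi\|^2$ in place of
$\langle\psi,W\psi\rangle$. Given A.2.2 and A.2.3, the two readings of A.2.1 are equivalent
by \eqref{eq:S1}.}
\item $\langle\Psi_0,q^0_1\cdots q^0_n\Psi_0\rangle\le CN^{-n}$ for $n=1,2,3$,
\item $\|f_0\Psi_0\|\le CN^{-1/2}$.
\end{enumerate}
The next lemma translates them into a bound on $\|\Psi_0\|_*$. For the main theorem it is
used at time zero only. We denote by $\gamma_\psi$ the one-particle density matrix, so that
$\Tr(A\gamma_\psi)=\langle\psi,A_1\psi\rangle$.

\begin{lemma}\label{lem:static}
For normalized $\psi\in H^1_s(\R^{3N})$,
\begin{align}
N\Tr|\gamma_\psi-p|&\le C\big(\|m\psi\|^2+N\|f\psi\|^2\big),\label{eq:S1}\\
\|\cK^{1/2}\psi\|^2&\le2\langle\psi,(H-Ne)\psi\rangle
+D\big(\|m\psi\|^2+N\|f\psi\|^2\big).\label{eq:S2}
\end{align}
\end{lemma}

\begin{theorem}\label{thm:main}
For all $\Psi_0\in H^1_s(\R^{3N})$ and $t\in[0,T]$,
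\begin{align}\label{eq:main}
\|\Psi_t-\wt\Psi_t\|\le\frac{C_T}{\sqrt N}\,\|\Psi_0\|_* .
\end{align}
Under Assumptions A.2 we have $\|\Psi_0\|_*\le D$, and hence
$\|\Psi_t-\wt\Psi_t\|\le C_TN^{-1/2}$.
\end{theorem}

\begin{remark}
With $T=t$, the last statement is \cite[Theorem~2.7]{MPP}. The bound \eqref{eq:main} also
covers states that violate A.2.3, such as a superposition of $\varphi_0^{\otimes N}$ and a
state with one excitation in $H^1$. Only the $H^1$ norm of $\varphi_t$ appears in the
exponent of $C_T$.
\end{remark}

\begin{remark}
The proof in \cite{MPP} uses moment bounds for both evolutions, obtained by induction on
the order (their Lemma~2.3), the conservation of parity (Lemma~2.4), the kinetic energy
estimate at positive times (Lemma~2.6), three mixed estimates involving $\Psi_t$ and
$\wt\Psi_t$ (Lemma~3.1), and a final Gr\"onwall argument that couples all of these. Of this
list there remain one moment for one evolution, and an energy comparison for the initial
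state. In contrast to the energy method of \cite{LNS,NN}, we never differentiate a
Bogoliubov Hamiltonian or a remainder term in time. The only Hamiltonian that is
differentiated is $H^t-Ne_t$, whose derivative is a bounded one-body operator. If $W$ does
not depend on time, then $\dot R=0$ and \eqref{eq:Phi-intro} solves \eqref{eq:H} exactly.
\end{remark}

\subsection{Trace norm convergence}

This subsection and the next one are not needed for Theorem~\ref{thm:main}. We include
them to show that the shorter route loses none of the conclusions of \cite{MPP}. The
following is their Theorem~2.8.

\begin{theorem}\label{thm:trace}
Under Assumptions A.2, for all $t\in[0,T]$,
\begin{align*}
\Tr\big|\gamma_{\Psi_t}-p^t\big|\le\frac{C_T}N,\qquad
\Tr\big|\sqrt{1-\Delta}\,(\gamma_{\Psi_t}-p^t)\sqrt{1-\Delta}\big|\le\frac{C_T}{\sqrt N}.
\end{align*}
\end{theorem}

\subsection{Bogoliubov corrections on Fock space}

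Let $\mathcal F$ be the bosonic Fock space over $L^2(\R^3)$. Following \cite{LNSS}, we write
$\psi\in L^2_s(\R^{3N})$ as $\sum_{k=0}^N\varphi_t^{\otimes(N-k)}\otimes_s\xi^{(k)}$, where
$\otimes_s$ is the normalized symmetric tensor product and
\begin{align}\label{eq:U}
\xi^{(k)}=\binom Nk^{1/2}\Big((q^t)^{\otimes k}\otimes
\langle\varphi_t|^{\otimes(N-k)}\Big)\psi .
\end{align}
The map $\mathbb U_t\psi=(\xi^{(0)},\dots,\xi^{(N)},0,\dots)$ is an isometry into
$\mathcal F$. Let $K_1^t=q^t\wt K_1^tq^t$, where $\wt K^t_1$ has the kernel
$\varphi_t(x)v(x-y)\overline{\varphi_t(y)}$, and let
$K^t_2=q^t_1q^t_2v_{12}\,\varphi_t\otimes\varphi_t$. The Bogoliubov Hamiltonian on
$\mathcal F$ is
\begin{align*}
\mathbb H^t=\dG(h^t+K_1^t)+\mathbb B_t+\mathbb B_t^*,\qquad
\mathbb B_t^*=\frac12\iint K_2^t(x,y)\,a^*_xa^*_y\,dx\,dy .
\end{align*}
By a solution of $i\partial_t\chi_t=\mathbb H^t\chi_t$ we mean a continuous curve of
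constant norm in $\mathcal F$, with $\chi^{(k)}_t=(q^t)^{\otimes k}\chi_t^{(k)}$, that
satisfies the equation componentwise in $H^{-2}$. Well-posedness is discussed in
\cite[Section~4.3]{LNS}. The following is \cite[Theorem~2.10]{MPP}.

\begin{theorem}\label{thm:Fock}
Let Assumptions A.2 hold, and let $\chi_t$ solve $i\partial_t\chi_t=\mathbb H^t\chi_t$ with
$\chi_0=\mathbb U_0\Psi_0$. Then, for all $t\in[0,T]$,
\begin{align*}
\Big\|\Psi_t-\sum_{k=0}^N\varphi_t^{\otimes(N-k)}\otimes_s\chi_t^{(k)}\Big\|
\le\|\mathbb U_t\Psi_t-\chi_t\|\le\frac{C_T}{\sqrt N}.
\end{align*}
\end{theorem}

\section{Proofs}\label{sec:proofs}

We first sort the interaction by the number of projectors $q$. Put
\begin{align*}
w_{12}=v_{12}-\bar v(x_1)-\bar v(x_2)+2\mu,\qquad
P^0=p_1p_2,\quad P^1=p_1q_2+q_1p_2,\quad P^2=q_1q_2,
\end{align*}
and, for $a,b\in\{0,1,2\}$,
\begin{align}\label{eq:Vab}
V^{ab}=\frac1{N-1}\sum_{i<j}(P^awP^b)_{ij}.
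\end{align}
Then $H=\sum_ih_i+\sum_{a,b}V^{ab}$, and $V^{ab}$ maps sector $k$ to sector $k+a-b$
(which is $\{0\}$ if $k+a-b\notin[0,N]$). From $p_2v_{12}p_2=\bar v(x_1)p_2$ and
$p\bar vp=2\mu p$ we get $p_2w_{12}p_2=0$, and likewise $p_1w_{12}p_1=0$. Hence $V^{ab}=0$
for $a+b\le1$, and only the two exchange terms survive in $P^1wP^1$. In these terms, and in
$P^0wP^2$ and $P^2wP^0$, we may replace $w$ by $v$ because $pq=0$. Comparing with
\eqref{eq:Htilde}, we find
\begin{align}\label{eq:decomp}
\wt H=\sum_ih_i+V_2,\qquad H=\wt H+V_3+V_4,\qquad\text{where } V_n=\sum_{a+b=n}V^{ab}.
\end{align}
All bounds on these operators come from one application of the Cauchy--Schwarz inequality,
which we record in the following lemma.

\begin{lemma}\label{lem:count}
Let $\psi\in H^2_s(\R^{3N})$, and let $A$ be a bounded operator on $L^2(\R^3)$ with
$\langle\varphi,A\varphi\rangle=0$. Then
\begin{align}
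\|V^{ab}\psi\|&\le C\|\varphi\|_{H^1}\,N^{1-n/2}\,\|(\cN+1)^{n/2}\psi\|
\qquad\text{for } n=a+b\in\{2,3\},\label{eq:C1}\\
\|V_4\psi\|&\le DN^{-1}\|\cK^{1/2}\cN^{3/2}\psi\|,\label{eq:C2}\\
\big\|\textstyle\sum_iA_i\psi\big\|&\le C\|A\|\,N^{1/2}\,\|(\cN+1)^{1/2}\psi\|.\label{eq:C3}
\end{align}
In particular $V_2$ and $V_3$ are bounded, and \eqref{eq:C1} and \eqref{eq:C3} hold on all
of $L^2_s(\R^{3N})$.
\end{lemma}

We also use two elementary facts about curves $\Phi_t$ that are Lipschitz in $L^2_s$ and
bounded in $H^2_s$. First, by Duhamel's formula and unitarity, for every $\psi\in L^2_s$,
\begin{align}\label{eq:Duhamel}
\|\Phi_t-U_t\psi\|\le\|\Phi_0-\psi\|+\int_0^t\|(i\partial_s-H^s)\Phi_s\|\,ds ,
\end{align}
and the same holds for $\wt U$ and $\wt H$. Second, $i\partial_tq^t=[h^t,q^t]$ by
\eqref{eq:Hartree}, and every function $g(\cN_t)$ is a polynomial in $\cN_t$. Therefore
\begin{align}\label{eq:commute}
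\big(i\partial_t-{\textstyle\sum_i}h^t_i\big)\,g(\cN_t)\Phi_t
=g(\cN_t)\,\big(i\partial_t-{\textstyle\sum_i}h^t_i\big)\Phi_t .
\end{align}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:trace} and \ref{thm:Fock}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For fixed $N$, both sides of \eqref{eq:main} are continuous in $\Psi_0\in H^1_s$, so we may
assume $\Psi_0\in H^2_s$. Let $\Phi_t=R_t\Psi_t$. Since $R_t$ commutes with $H^t$,
\begin{align*}
(i\partial_t-H^t)\Phi_t=i\dot R_t\Psi_t,\qquad
(i\partial_t-\wt H^t)\Phi_t=i\dot R_t\Psi_t+(V_3+V_4)\Phi_t .
\end{align*}
By \eqref{eq:C1}, \eqref{eq:C2} and \eqref{eq:R1},
\begin{align*}
\|(V_3+V_4)\Phi_t\|\le\frac D{\sqrt N}\|m_tR_t\Psi_t\|+\frac DN\|\cK_t^{1/2}m_tR_t\Psi_t\|
\le\frac D{\sqrt N}\|m_t\Psi_t\| ,
\end{align*}
and $\|\dot R_t\Psi_t\|$ obeys the same bound by \eqref{eq:R3}. Using
Lemma~\ref{lem:moment}, and \eqref{eq:R2} at time zero, we obtain
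\begin{align}\label{eq:residual}
\|\Phi_0-\Psi_0\|+\|(i\partial_t-H^t)\Phi_t\|+\|(i\partial_t-\wt H^t)\Phi_t\|
\le\frac{C_T}{\sqrt N}\|\Psi_0\|_* .
\end{align}
By \eqref{eq:Duhamel}, both $U_t\Psi_0$ and $\wt U_t\Psi_0$ lie within distance
$C_TN^{-1/2}\|\Psi_0\|_*$ of $\Phi_t$. (A factor $1+T$ is absorbed in $C_T$, because
$\|\varphi_s\|_{H^1}\ge1$.) This proves \eqref{eq:main}.

Now assume A.2. Expanding $(\sum_iq_i^0)^3$ and using symmetry and A.2.2,
\begin{align*}
\langle\Psi_0,\cN_0^3\Psi_0\rangle\le
N\|q^0_1\Psi_0\|^2+3N^2\|q^0_1q^0_2\Psi_0\|^2+N^3\|q^0_1q^0_2q^0_3\Psi_0\|^2\le C .
\end{align*}
Thus $\|m_0\Psi_0\|\le C$, and \eqref{eq:S2} with A.2.1 and A.2.3 gives
$\|\cK_0^{1/2}\Psi_0\|\le D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let first $\Psi_0\in H^2_s$ be arbitrary, and let $\Phi_t$ be as above. Since $V_2$ commutes
with $f$, \eqref{eq:commute} shows that
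$(i\partial_t-\wt H^t)f_t\Phi_t=f_t(i\partial_t-\wt H^t)\Phi_t$. We apply
\eqref{eq:Duhamel} for $\wt U$ to $f_t\Phi_t$ with $\psi=0$. Together with
\eqref{eq:residual} and the bound on $\|\Phi_t-\Psi_t\|$, this gives
\begin{align*}
\|f_t\Psi_t\|\le\|f_0\Psi_0\|+C_TN^{-1/2}\|\Psi_0\|_* ,
\end{align*}
which extends to $\Psi_0\in H^1_s$ by continuity. Under A.2 we therefore have
$\|m_t\Psi_t\|^2+N\|f_t\Psi_t\|^2\le C_T$, and the first claim follows from \eqref{eq:S1}.

By \eqref{eq:energy}, the time derivative of $\langle\Psi_t,(H^t-Ne_t)\Psi_t\rangle$ equals
$N\Tr\big(\dot W^t(\gamma_{\Psi_t}-p^t)\big)$, which we now know to be bounded by $C_T$.
Hence A.2.1 and \eqref{eq:S2} give $\|\cK_t^{1/2}\Psi_t\|\le C_T$. With
$\gamma=\gamma_{\Psi_t}$ and $S=\sqrt{1-\Delta}$, this says
$\|Sq\gamma^{1/2}\|_{\rm HS}\le C_TN^{-1/2}$. Moreover
$\|Sp\gamma^{1/2}\|_{\rm HS}\le\|\varphi_t\|_{H^1}$. The second claim follows from
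\begin{align*}
\gamma-p=q\gamma q+q\gamma p+p\gamma q-\Tr(q\gamma)\,p
\end{align*}
and the Cauchy--Schwarz inequality for Hilbert--Schmidt operators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fock}]
The first inequality holds because $\mathbb U_t$ is an isometry. For the second one we show
that $\xi_t=\mathbb U_t\Phi_t$ approximately solves the equation on $\mathcal F$. We assume
for the moment that $\Psi_0\in H^2_s$. Differentiating \eqref{eq:U} gives
$i\dot{\mathbb U}=\dG(h)\mathbb U-\mathbb U\sum_ih_i$, and so
\begin{align*}
r:=(i\partial_t-\mathbb H)\xi=\mathbb U(i\partial_t-\wt H)\Phi
+\big[\mathbb UV_2-(\dG(K_1)+\mathbb B+\mathbb B^*)\mathbb U\big]\Phi .
\end{align*}
In second quantized form, $(N-1)V^{11}=\dG(K_1)a^*(\varphi)a(\varphi)$ and
$(N-1)V^{20}=\mathbb B^*a(\varphi)^2$, and $V^{02}$ is the adjoint of $V^{20}$. In sector
$k$ the mode $\varphi$ holds $N-k$ particles. On that sector we thus have
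\begin{align*}
\mathbb UV^{11}=\frac{N-k}{N-1}\,\dG(K_1)\mathbb U,\qquad
\mathbb UV^{20}=\beta_k\,\mathbb B^*\mathbb U,\qquad
\mathbb UV^{02}=\beta_{k-2}\,\mathbb B\mathbb U,
\end{align*}
with $\beta_k=\sqrt{(N-k)(N-k-1)}/(N-1)$. The three coefficients differ from $1$ by at most
$C(k+1)/N$. Since $\|K_1\|_{\rm HS}$ and $\|K_2\|$ are at most
$\|v_{12}\,\varphi\otimes\varphi\|\le D$, the operators $\dG(K_1)$, $\mathbb B$ and
$\mathbb B^*$ have norm at most $D(k+1)$ on $k$-particle vectors. The term with the square
bracket is therefore bounded by $DN^{-1}\|(\cN+1)^2\Phi\|\le DN^{-1/2}\|m\Phi\|$. By
\eqref{eq:R1}, Lemma~\ref{lem:moment} and \eqref{eq:residual}, we get
$\|r_t\|\le C_TN^{-1/2}\|\Psi_0\|_*$.

As $\|\chi_t\|$ is constant and $\xi_t$ has finitely many components, all in $H^2$, we have
$\partial_t\|\xi_t-\chi_t\|^2=2\im\langle\xi_t-\chi_t,r_t\rangle$. Consequently
$\|\xi_t-\chi_t\|\le\|\xi_0-\chi_0\|+\int_0^t\|r_s\|\,ds$, and
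\begin{align*}
\|\mathbb U_t\Psi_t-\chi_t\|\le\|\mathbb U_0\Psi_0-\chi_0\|+C_TN^{-1/2}\|\Psi_0\|_* .
\end{align*}
So far we have used no relation between $\chi_0$ and $\Psi_0$. Keeping $\chi$ fixed, we can
thus extend this bound to $\Psi_0\in H^1_s$ by continuity, and the theorem follows.
\end{proof}

\subsection{Preliminaries for the proofs of Lemmas \ref{lem:res} and \ref{lem:static}}

Using Lemma~\ref{lem:count}, we split $H-Ne$ into a nonnegative part that commutes with
$\cN$ and a bounded part. For $\psi$ in sector $k\le N$, \eqref{eq:C2} gives
$|\langle\psi,V_4\psi\rangle|\le Dk^{1/2}\|\psi\|\,\|\cK^{1/2}\psi\|$. Since $V_4$ and $\cK$
preserve the sectors, $\pm V_4\le\frac12\cK+c\,\cN$ for a constant $c\le D$. We write
\begin{align}\label{eq:GZ}
H-Ne=G+Z,\qquad G=\cK+V_4+c\,\cN,\qquad Z=\sum_i\ell_i+V_2+V_3,
\end{align}
where $\ell=h-e-q(1-\Delta+c)q$. Then $\langle\varphi,\ell\varphi\rangle=0$. Moreover
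$\|\ell\|\le D$, because $\Delta-q\Delta q=p\Delta+q\Delta p$ has norm at most
$2\|\Delta\varphi\|$ and the other terms of $\ell$ are bounded; see \eqref{eq:v} for
$\bar v$ and $\mu$. The operator $G$ commutes with $\cN$. By \eqref{eq:C1}, \eqref{eq:C3}
and $\cN\le N$,
\begin{align}\label{eq:GZbounds}
\tfrac12\cK\le G\le D\cK,\qquad \|Z\psi\|\le DN^{1/2}\|(\cN+1)^{1/2}\psi\| .
\end{align}

\subsection{Proofs of Lemmas \ref{lem:moment}, \ref{lem:res}, \ref{lem:static} and
\ref{lem:count}}

We start with Lemma~\ref{lem:count}, on which the other three depend.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $S=\sqrt{1-\Delta}$. The inequality in A.1.2 holds for all translates of $v$. Hence
$\|v_{12}\psi\|\le C\|S_1\psi\|$ and
\begin{align}\label{eq:v}
2|\mu|\le\|\bar v\|_\infty\le\sup_x\|v(x-\cdot)\varphi\|\le C\|\varphi\|_{H^1}.
\end{align}
It follows that $\|w_{12}\psi\|\le D\|S_1\psi\|$ and
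$\|w_{12}p_1\|=\|w_{12}p_2\|\le C\|\varphi\|_{H^1}$. In particular,
$\|P^awP^b\|\le C\|\varphi\|_{H^1}$ unless $a=b=2$.

Different sectors have orthogonal images under $V^{ab}$. It therefore suffices to estimate
$\langle\phi,V^{ab}\psi\rangle$ for unit vectors $\psi$ in sector $k$ and $\phi$ in sector
$k+a-b\le2(k+1)$. By symmetry, $\|q_1\psi\|^2=\frac kN$ and
$\|q_1q_2\psi\|^2=\frac{k(k-1)}{N(N-1)}$. Thus $\|P^b\psi\|^2\le2(k/N)^b$, and
correspondingly for $\phi$. Using symmetry once more,
\begin{align}\label{eq:CS}
|\langle\phi,V^{ab}\psi\rangle|=\frac N2\,|\langle P^a\phi,w_{12}P^b\psi\rangle|
\le2N\,\|P^awP^b\|\Big(\frac{k+1}N\Big)^{(a+b)/2}.
\end{align}
This is \eqref{eq:C1}.

For \eqref{eq:C3}, replace $w_{12}$ by $A_1+A_2$ in \eqref{eq:Vab} and \eqref{eq:CS}. The
nine operators \eqref{eq:Vab} then add up to $\sum_iA_i$. The one with $a=b=0$ vanishes,
and for the others the right side of \eqref{eq:CS} is at most $C\|A\|\sqrt{N(k+1)}$.

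For \eqref{eq:C2} we may assume $k\ge2$. The function $S_1q_1\psi$ is symmetric in
$x_2,\dots,x_N$, and it is an eigenvector of $\sum_{j\ge2}q_j$ with eigenvalue $k-1$. Hence
\begin{align*}
\|S_1q_1q_2\psi\|^2=\frac{k-1}{N-1}\|S_1q_1\psi\|^2\le\frac k{N^2}\|\cK^{1/2}\psi\|^2 .
\end{align*}
The equality in \eqref{eq:CS} and $\|q_1q_2\phi\|\le k/N$ now give
\begin{align*}
|\langle\phi,V_4\psi\rangle|\le DN\|q_1q_2\phi\|\,\|S_1q_1q_2\psi\|
\le DN^{-1}k^{3/2}\|\cK^{1/2}\psi\| ,
\end{align*}
as claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
By density we may take $\psi\in H^2_s$. Let $\psi_t=U_t\psi$. Since $V_4$ commutes with
$m$, \eqref{eq:commute} gives
\begin{align*}
(i\partial_t-H^t)\,m_t\psi_t=[m_t,V_2+V_3]\psi_t .
\end{align*}
Let $a+b\in\{2,3\}$. On sector $k$, the commutator $[m,V^{ab}]$ equals $V^{ab}$ times the
number $(k+a-b+1)^{3/2}-(k+1)^{3/2}$, whose modulus is at most $C(k+1)^{1/2}$. By
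\eqref{eq:C1}, $V^{ab}$ has norm at most $C\|\varphi\|_{H^1}(k+1)$ on this sector. Hence
$\|[m,V^{ab}]\psi_t\|\le C\|\varphi\|_{H^1}\|m\psi_t\|$. Comparing $m_t\psi_t$ with the zero
solution in \eqref{eq:Duhamel}, we find
\begin{align*}
\|m_t\psi_t\|\le\|m_0\psi\|+C\int_0^t\|\varphi_s\|_{H^1}\|m_s\psi_s\|\,ds ,
\end{align*}
and Gr\"onwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
By \eqref{eq:GZbounds}, $\|Z\|\le DN$. As a block matrix with respect to the sectors, $Z$
consists of five diagonals, each of norm at most $\|Z\|$. Conjugation with $m$ multiplies
each block by a positive number not exceeding $3^{3/2}$, so that $\|mZm^{-1}\|\le DN$ as
well. We choose $\kappa$ such that, for all $t\le T$,
\begin{align}\label{eq:kappa}
\|Z\|\le(\kappa-1)N,\qquad\|mZm^{-1}\|\le(\kappa-1)N .
\end{align}
Then $H-Ne+\kappa N=G+Z+\kappa N\ge N$, so $R$ is well defined and maps $L^2_s$ to $H^2_s$.

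\smallskip\noindent\emph{Proof of \eqref{eq:R1}.} Since $G$ commutes with $m$, the vector
$\phi=mR\psi\in H^2_s$ satisfies
\begin{align*}
(G+mZm^{-1}+\kappa N)\phi=\kappa N\,m\psi .
\end{align*}
We take the real part of the scalar product with $\phi$. By \eqref{eq:GZbounds} and
\eqref{eq:kappa},
\begin{align*}
\tfrac12\|\cK^{1/2}\phi\|^2+N\|\phi\|^2\le\kappa N\|\phi\|\,\|m\psi\| .
\end{align*}
This gives first $\|\phi\|\le\kappa\|m\psi\|$ and then
$\|\cK^{1/2}\phi\|^2\le2\kappa^2N\|m\psi\|^2$.

\smallskip\noindent\emph{Proof of \eqref{eq:R2}.} The vector $\eta=(1-R)\psi$ satisfies
$(G+Z+\kappa N)\eta=(G+Z)\psi$. We take the scalar product with $\eta$ and use
\eqref{eq:kappa} and $G\ge0$:
\begin{align*}
\langle\eta,G\eta\rangle+N\|\eta\|^2
&\le\re\langle\eta,G\psi\rangle+\|\eta\|\,\|Z\psi\|\\
&\le\langle\eta,G\eta\rangle+\frac14\langle\psi,G\psi\rangle
+\frac N2\|\eta\|^2+\frac1{2N}\|Z\psi\|^2 .
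\end{align*}
By \eqref{eq:GZbounds} and $\cN\le\cK$, we conclude that
$N\|\eta\|^2\le D\langle\psi,(\cK+1)\psi\rangle$.

\smallskip\noindent\emph{Proof of \eqref{eq:R3}.} By \eqref{eq:energy},
$\partial_t(H^t-Ne_t)=\sum_iA_i$ with $A=\dot W-\langle\varphi,\dot W\varphi\rangle$. The
resolvent identity shows that $R_t$ is Lipschitz in $t$, with strong derivative
\begin{align*}
\dot R=-(H-Ne+\kappa N)^{-1}\sum_iA_i\,R .
\end{align*}
The first factor has norm at most $1/N$, and $\langle\varphi,A\varphi\rangle=0$. Hence
\eqref{eq:C3} and \eqref{eq:R1} give
$\|\dot R\psi\|\le DN^{-1/2}\|mR\psi\|\le DN^{-1/2}\|m\psi\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:static}]
Let $A$ be bounded and self-adjoint with $\langle\varphi,A\varphi\rangle=0$. Then
$\sum_iA_i=\sum_i(qAq)_i+B$, where $B=\sum_i(pAq+qAp)_i$. The operator $B$ interchanges even
and odd sectors, that is, $B=fB+Bf$. Applying \eqref{eq:C3} to $B$, we get
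\begin{align}\label{eq:parity}
\big|\big\langle\psi,{\textstyle\sum_i}A_i\psi\big\rangle\big|
\le\|A\|\langle\psi,\cN\psi\rangle+2\|f\psi\|\,\|B\psi\|
\le C\|A\|\big(\|m\psi\|^2+N\|f\psi\|^2\big).
\end{align}
The choice $A=\sigma-\langle\varphi,\sigma\varphi\rangle$ with
$\sigma=\operatorname{sgn}(\gamma_\psi-p)$ yields \eqref{eq:S1}. Next, by \eqref{eq:GZ} and
\eqref{eq:GZbounds},
\begin{align*}
\tfrac12\|\cK^{1/2}\psi\|^2\le\langle\psi,(H-Ne)\psi\rangle
-\big\langle\psi,{\textstyle\sum_i}\ell_i\psi\big\rangle-\langle\psi,(V_2+V_3)\psi\rangle .
\end{align*}
We estimate the second term by \eqref{eq:parity} with $A=\ell$. The last term is bounded by
$D\|m\psi\|^2$ according to \eqref{eq:C1}. This proves \eqref{eq:S2}.
\end{proof}

\end{document}
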